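# A short proof of virtual 1-domination for 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that every closed oriented 3-manifold of positive simplicial volume has a finite cover admitting a degree-one map to any prescribed closed oriented 3-manifold. We give a short new proof. Three crossing quasi-Fuchsian surfaces determine a degree-one map to the 3-torus. We pull this map back along an immersion of the punctured target in $\mathbb R^3$, and show that the relevant part of the pullback embeds in a finite cover. Closed and cusped hyperbolic pieces are treated by the same argument.

## 1. Introduction

Closed manifolds are assumed connected.

**Theorem** (Sun [S2]). *Let $M$ and $N$ be closed oriented 3-manifolds, and suppose that $M$ has positive simplicial volume. Then some finite cover of $M$ admits a degree-one map to $N$.*

**Previous work.** Gaifullin [Ga] constructed, in every dimension, manifolds whose finite covers map with nonzero degree to all closed oriented manifolds of that dimension. For closed hyperbolic $M$, Sun [S1] proved the theorem with degree two, and Liu and Sun [LS] obtained degree one. The general case is in [S2], and [S3] treats manifolds with boundary.

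To my knowledge, [S2] together with [LS] is the only previous proof of the theorem. It builds a nearly geodesic 2-complex in $M$, modelled on a triangulation of the target. This requires:

- the internal estimates of the good pants constructions of Kahn–Markovic [KM] and Kahn–Wright [KW];
- the computation of the panted cobordism group [LM] and of its cusped analogue;
- connection principles with homological control in the frame bundle;
- a deformation argument identifying a convex core.

**What is new.** The proof below needs none of these four ingredients, and uses no result from [S1, S2, S3, LS]. It also needs no geometric structure on the target. Two deep inputs remain: the qualitative existence theorem for quasi-Fuchsian surfaces, and subgroup separability. The earlier proof also rests on the construction of such surfaces and on separability. We use the existence theorem only to choose three surfaces, which do not depend on $N$.

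**Credit for ideas.** Embedding a compact piece by separability and collapsing its complement is also the last step in [S1, LS, S2]. The map to a torus defined by hypersurfaces, and the use of a fibre product, are inspired by Charney–Davis hyperbolization [CD]. Lemma 1 is a variant of Gromov's local-to-global principle. Lemmas 1 and 3 are in the spirit of the combination theorems of Baker–Cooper [BC] and Gitik [Gi].

### Results used

Write $\mathbb H=\mathbb H^3$. In (A) and (B), $\Gamma<\mathrm{Isom}^+(\mathbb H)$ is a torsion-free lattice, cocompact or not.

**(A) Surfaces** (Kahn–Markovic [KM] in the closed case; Cooper–Futer [CF, Theorem 1.1] in general). Any two planes at positive distance in $\mathbb H$ are separated by an embedded lift of a closed immersed quasi-Fuchsian surface in $\mathbb H/\Gamma$.

**(B) Separability** (Agol [Ag], Wise [Wi]; see [AFW]). Every finitely generated subgroup of $\Gamma$ is separable, that is, an intersection of finite-index subgroups.

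**(C) Immersions** (Whitehead [Wh]). Every connected open orientable 3-manifold admits a local homeomorphism to $\mathbb R^3$.

From these we shall prove the following.

**Proposition.** *Let $\Gamma$ be as above and let $N$ be a closed oriented 3-manifold. There are a compact connected 3-dimensional submanifold $U$ of some covering space of $\mathbb H/\Gamma$, and a degree-one map $(U,\partial U)\to(N,\mathrm{point})$.*

The covering space may have infinite degree. The theorem follows by a standard reduction.

*Proof of the Theorem from the Proposition.* Since $M$ has positive simplicial volume, $M=M_1\#M_2$, where $M_1$ is irreducible and has a hyperbolic JSJ piece $\mathbb H/\Gamma$ (by [So] and geometrization). The piece may be all of $M_1$. Orient $\mathbb H$ compatibly with $M$, and take $U$ from the Proposition.

The image $G$ of $\pi_1U$ in $\Gamma$ is finitely generated, and $U$ lifts to an embedding in $\mathbb H/G$. The latter is an open subset of the cover of $M_1$ corresponding to $G$.

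By Wilton–Zalesskii [WZ, Theorem A], the group $\Gamma$ of a JSJ piece is closed in the profinite topology of $\pi_1M_1$, and inherits from it its own full profinite topology. So (B) implies that $G$ is separable in $\pi_1M_1$. By Scott's criterion [Sc, Lemma 1.4], any compact subset of the cover corresponding to a separable subgroup embeds in an intermediate finite cover. Thus $U$ embeds, preserving orientation, in a cover $M_1'\to M_1$ of finite degree $k$.

Extend $U\to N$ by a constant to get a degree-one map $M_1'\to N$. The connected sum of $M_1'$ with $k$ copies of $M_2$ covers $M$, and it maps to $M_1'$ with degree one by pinching. ∎

## 2. An injectivity criterion

Fix a hyperbolicity constant $\delta>0$ for $\mathbb H$, so that the following hold [BH, III.H.1]. Here $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$.

- **(H1)** Each side of a geodesic triangle lies within $\delta$ of the union of the other two.
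- **(H2)** Points of $[o,x]$ and $[o,y]$ at the same distance $t\le (x|y)_o$ from $o$ are within $\delta$ of each other.
- **(H3)** $d(a,m)+d(x,z)\le\max\{d(a,x)+d(m,z),\ d(a,z)+d(m,x)\}+2\delta$ for any four points.

Put $R=40\delta$. An *$R$-ball* is an open ball of radius $R$ in $\mathbb H$.

A set is *thick about $o$* if it is the open $3\delta$-neighbourhood of a closed convex set containing $o$. Such a set is convex. A *star* is a set obtained by finite unions and intersections from sets that are thick about one common point.

**Lemma 1.** *Let $\varphi:Y\to\mathbb H$ be continuous. Suppose that for every $R$-ball $B$, the preimage $\varphi^{-1}(B)$ is a disjoint union of open sets ("sheets"), each mapped homeomorphically onto the intersection of $B$ with some star. Then $\varphi$ is an open embedding on each component of $Y$.*

*Proof.* We first show:

$$\text{Any two points } x,y \text{ of a star } \Sigma \text{ are joined in } \Sigma \text{ by a path of length at most } d(x,y)+9\delta. \tag{1}$$

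Let $o$ be the common point. We claim that for $x\in\Sigma$, the set $\Sigma$ contains $[o,x]$ and the closed $\delta$-ball about each $z\in[o,x]$ with $d(x,z)\ge4\delta$. This property passes to unions and intersections, so we may assume that $\Sigma$ is the $3\delta$-neighbourhood of a convex set $L\ni o$. Then $[o,x]\subset\Sigma$ by convexity. Choose $x'\in L$ with $d(x,x')<3\delta$. The point $z$ is not within $\delta$ of $[x,x']$, so by (H1) it is within $\delta$ of $[o,x']\subset L$. The claim follows.

If $(x|y)_o\le4\delta$, the path $[x,o]\cup[o,y]$ proves (1). Otherwise take $z\in[o,x]$ and $z'\in[o,y]$ at distance $(x|y)_o-4\delta$ from $o$. Then $d(x,z)\ge 4\delta$, and $d(z,z')\le\delta$ by (H2). So $[x,z]\cup[z,z']\cup[z',y]$ lies in $\Sigma$ and proves (1).

Stars are open, so $\varphi$ is a local homeomorphism. Use it to measure lengths in $Y$. Suppose that two distinct points of one component have the same image $a$. Join them by a unit-speed path $\gamma:[0,\ell]\to Y$ whose length is within $\delta$ of the infimum, and put $\alpha=\varphi\circ\gamma$.

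A subpath of length less than $R$ starting at $\gamma(t)$ lies in one sheet over the $R$-ball about $\alpha(t)$. In particular $\ell\ge R$. For a subpath of length $26\delta$, the path given by (1) between the images of its endpoints has length at most $35\delta$. It therefore stays in the ball and lifts to the sheet. Since $\gamma$ is within $\delta$ of being shortest,
$$d\big(\alpha(t),\alpha(t+26\delta)\big)\ge 26\delta-9\delta-\delta=16\delta\qquad(0\le t\le \ell-26\delta).$$

Let $m=\alpha(t)$ be a point of the loop $\alpha$ farthest from $a$. Then $d(a,m)\ge16\delta$, so both $t$ and $\ell-t$ are at least $16\delta$. Apply (H3) with $x=\alpha(t-13\delta)$ and $z=\alpha(t+13\delta)$. It gives
$$d(a,m)+16\delta\le d(a,m)+13\delta+2\delta,$$
a contradiction. ∎

## 3. Three surfaces and a map to the cube

Use the Poincaré ball model, with centre $o$, boundary sphere $S$, closure $\overline{\mathbb H}$, and positively oriented coordinates.

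For $i=1,2,3$, apply (A) to the planes bounded by the two circles $\{\xi\in S:\xi_i=\pm\frac13\}$. We obtain a closed quasi-Fuchsian surface group $H_i<\Gamma$. Its limit set $\Lambda_i$ is a Jordan curve bounding closed discs
$$\Delta_i^+\subset\{\xi_i\ge-\tfrac13\},\qquad \Delta_i^-\subset\{\xi_i\le\tfrac13\}.$$
Passing to index two if necessary, we assume that $H_i$ preserves each disc. It acts properly discontinuously and cocompactly on $\overline{\mathbb H}\setminus\Lambda_i$. Every $\xi\in S$ has a coordinate with $|\xi_i|\ge\frac12$, so
$$\Lambda_1\cap\Lambda_2\cap\Lambda_3=\emptyset. \tag{2}$$

Let $D_i^\pm\subset\mathbb H$ be the open $r$-neighbourhood of the convex hull of $\Delta_i^\pm$, where $r$ is so large that all six sets are thick about $o$. The set $D_i^\pm$ is $H_i$-invariant and accumulates in $S$ exactly on $\Delta_i^\pm$. Moreover $D_i^+\cup D_i^-=\mathbb H$. Indeed, every point lies on a geodesic with one end in $\Lambda_i$, and both ends of that geodesic lie in one of the two discs.

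Put
$$C_i=D_i^+\cap D_i^-,\qquad \Omega=C_1\cup C_2\cup C_3,\qquad P=C_1\cap C_2\cap C_3.$$
The convex set $C_i$ is a thickened lift of the $i$-th surface. It accumulates only on $\Lambda_i$, so $H_i$ acts cocompactly on its closure in $\mathbb H$.

Define $u=(u_1,u_2,u_3):\mathbb H\to[0,1]^3$ by
$$u_i(x)=\frac{d(x,\mathbb H\setminus D_i^+)}{d(x,\mathbb H\setminus D_i^+)+d(x,\mathbb H\setminus D_i^-)}.$$
The function $u_i$ is continuous and $H_i$-invariant, and
$$\{u_i>0\}=D_i^+,\qquad\{u_i<1\}=D_i^-,\qquad\{0<u_i<1\}=C_i. \tag{3}$$

**Lemma 2.** *The set $P=u^{-1}((0,1)^3)$ is nonempty, convex and bounded. The map $u:P\to(0,1)^3$ is proper and has degree one.*

*Proof.* Clearly $P$ is convex and contains $o$. The compact cap $\{\xi\in S:\pm\xi_i\ge\frac12\}$ misses the closure of $D_i^\mp$. So for all $\lambda<1$ close enough to $1$ and all $\xi\in S$,
$$u_i(\lambda\xi)=1\ \text{ if }\xi_i\ge\tfrac12,\qquad u_i(\lambda\xi)=0\ \text{ if }\xi_i\le-\tfrac12.$$
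For each $\xi$, one of these cases occurs for some $i$. Hence $P$ is bounded, and $u:P\to(0,1)^3$ is proper.

For any $c\in(0,1)^3$ and this same $i$, the $i$-th coordinates of $u(\lambda\xi)-c$ and $\xi$ are nonzero and have the same sign. The straight-line homotopy from $\xi\mapsto u(\lambda\xi)-c$ to $\xi\mapsto\xi$ therefore avoids $0$. So the degree over $c$ is one. ∎

## 4. From the cube to the torus

Given a finite-index subgroup $\Gamma'<\Gamma$, put $H_i'=H_i\cap\Gamma'$.

A *wall of type $i$* is a pair $\omega=(i,gH_i')$ with $g\in\Gamma'$. It has a *body* $|\omega|=gC_i$ and a function $u_\omega=u_i\circ g^{-1}$. We say that a wall meets a set if its body does. For $g\in\Gamma'$, the three walls $(i,gH_i')$ form the *triple* $T_g$. Two walls are *linked* if they belong to a common triple.

**Lemma 3.** *One can choose $\Gamma'$ so that the following holds. If a wall $\omega$ meets an $R$-ball $B$, then all walls that are linked to $\omega$ and meet $B$ belong to a single triple.*

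*Proof.* For $s=ij\in\{12,13,23\}$, put $E_s=H_i\cap H_j$ and $\Lambda_s=\Lambda_i\cap\Lambda_j$. Let $A_s$ be the intersection of the closed $R$-neighbourhoods of $C_i$ and $C_j$. It is closed, convex and $E_s$-invariant, and it accumulates only on $\Lambda_s$.

*Cocompactness.* The two neighbourhoods lie in $H_iJ$ and $H_jJ$ for some compact $J\subset\mathbb H$. If $hJ$ meets $h'J$, with $h\in H_i$ and $h'\in H_j$, then $h^{-1}h'$ takes one of finitely many values. Each value determines the coset $E_sh$. So $E_s$ acts cocompactly on $A_s$, and in particular it is finitely generated.

*Ping-pong.* By (2), the three sets $\Lambda_s$ are disjoint. Choose disjoint open neighbourhoods $O_s$ of them in $\overline{\mathbb H}$, with $O_s\cap A_t=\emptyset$ for $s\ne t$. By proper discontinuity, all but finitely many elements of $E_s$ send the compact set $\overline{\mathbb H}\setminus O_s$ into $O_s$. By residual finiteness, $E_s$ has a finite-index subgroup $F_s$ all of whose nontrivial elements do so.

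Let $F=\langle F_{12},F_{13},F_{23}\rangle$. We claim that for $g\in F$ and all $s,t$, possibly equal,
$$A_s\cap gA_t\neq\emptyset\quad\Longrightarrow\quad g\in F_sF_t. \tag{4}$$
Write $g$ as a product of nontrivial elements of the three groups, with consecutive letters from different groups. Delete an initial letter in $F_s$ and a final letter in $F_t$, if present. This does not affect the hypothesis of (4). If a nonempty word remained, it would send $A_t$ into some $O_{s'}$ with $s'\ne s$, which misses $A_s$. This proves the claim.

*Separation.* Enlarge $J$ so that $A_s\subset F_sJ$ for each $s$, and let $\Phi$ be the finite set $\{g\in\Gamma:J\cap gJ\ne\emptyset\}$. By (B), there is a finite-index subgroup $\Gamma'$ that contains $F$ and misses $\Phi\setminus F$. If $g\in\Gamma'$ and $A_s$ meets $gA_t$, then $g\in F_s(\Phi\cap\Gamma')F_t\subset F$. Hence (4) holds for all $g\in\Gamma'$.

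*Conclusion.* By symmetry and translation, assume $\omega=(1,H_1')$. The other walls linked to $\omega$ have the form $(j,hH_j')$ with $h\in H_1'$ and $j\in\{2,3\}$. Suppose that two such walls, $(j,hH_j')$ and $(k,h'H_k')$, meet $B$. The centre of $B$ then lies in $hA_{1j}\cap h'A_{1k}$. By (4), $h^{-1}h'=ee'$ with $e\in F_{1j}$ and $e'\in F_{1k}$. For $g=he=h'e'^{-1}$, the triple $T_g$ contains $\omega$ and both walls.

The case $j=k$ shows that there is at most one such wall of each type. The case $j\ne k$ then finishes the proof. ∎

Fix this $\Gamma'$. Lemma 3 implies that linking is an equivalence relation on the walls meeting a given $R$-ball $B$. Each class consists of those members of some triple that meet $B$.

We now glue bodies along their overlaps, but only when the walls are linked:
$$W=\Big(\bigsqcup_\omega|\omega|\Big)\Big/\!\sim,\qquad (x,\omega)\sim(x,\omega')\ \text{ if } x\in|\omega|\cap|\omega'| \text{ and } \omega,\omega' \text{ are linked}.$$
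The group $\Gamma'$ acts on $W$, and the map $p:W\to\mathbb H$, $p[x,\omega]=x$, is equivariant. For an $R$-ball $B$, the preimage $p^{-1}(B)$ is a disjoint union of open sheets, one for each class of walls meeting $B$. If the class comes from $T_g$, then $p$ maps its sheet homeomorphically onto $B\cap g\Omega$.

Define a $\Gamma'$-invariant map $v:W\to\mathbb T^3=\mathbb R^3/\mathbb Z^3$ as follows. A point $w\in W$ has at most one representative $(x,\omega)$ with $\omega$ of type $i$. Put $v_i(w)=u_\omega(x)$ if there is one, and $v_i(w)=0$ otherwise. Since $u_i$ takes only the values $0$ and $1$ outside $C_i$, on a sheet coming from $T_g$ we have
$$v=u\circ g^{-1}\circ p \pmod{\mathbb Z^3}. \tag{5}$$
In particular $v$ is continuous.

Nothing so far depends on $N$.

## 5. Proof of the Proposition

### Step 1. Immerse the punctured target

Choose a closed ball $\beta\subset N$ and an interior point $*$ of $\beta$. By (C), there is a local homeomorphism $\iota:N\setminus\{*\}\to\mathbb R^3$, which we may take to preserve orientation. The set $N\setminus\operatorname{int}\beta$ is compact. So after rescaling $\iota$, each point of this set has a neighbourhood mapped homeomorphically onto the Euclidean ball of radius $3$ about its image.

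A *block* is an open set mapped homeomorphically by $\iota$ onto $z+(-1,1)^3$ for some $z\in\mathbb Z^3$. By our choice of scale, finitely many blocks cover $N\setminus\operatorname{int}\beta$. Let $N_0$ be their union.

A *corner* of $[0,1]^3$ is a product of three intervals, each equal to $[0,1)$ or $(0,1]$. Corners of a cube $Q=z+[0,1]^3$, $z\in\mathbb Z^3$, are defined by translation. We need the following observation.

> **(6)** The set $N_0\cap\iota^{-1}(Q)$ is a disjoint union of relatively open pieces, each mapped homeomorphically by $\iota$ onto a union of corners of $Q$.

Indeed, a block that meets $\iota^{-1}(Q)$ meets it in the image of a continuous section of $\iota$ over a corner. Any two corners intersect in a convex set containing $\operatorname{int}Q$, and on this connected set two sections agree everywhere or nowhere. So sections that agree on $\operatorname{int}Q$ fit together into one section, and sections that do not have disjoint images.

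### Step 2. Pull back

Form the fibre product
$$Y=\{(w,n)\in W\times N_0:\ v(w)=\iota(n)\bmod\mathbb Z^3\},\qquad \varphi(w,n)=p(w).$$
The group $\Gamma'$ acts on $Y$ through the first factor, and $\varphi:Y\to\mathbb H$ is equivariant.

We check the hypothesis of Lemma 1. Take a sheet of $W$ over an $R$-ball $B$. After translating, we may assume that it comes from $T_1$ and identify it with $B\cap\Omega$. By (5), the part of $Y$ above it is
$$\{(x,n)\in(B\cap\Omega)\times N_0:\ \iota(n)-u(x)\in\mathbb Z^3\}.$$
On this set the integer vector $z=\iota(n)-u(x)$ is locally constant, and $\iota(n)\in z+[0,1]^3$. Partition the set into open subsets according to the value of $z$ and the piece $E$ of (6) containing $n$. Each subset is the graph of the continuous map $x\mapsto(\iota|_E)^{-1}(z+u(x))$ over
$$B\cap\Omega\cap u^{-1}\big(\iota(E)-z\big).$$
By (3), the preimage under $u$ of a corner is $D_1^\pm\cap D_2^\pm\cap D_3^\pm$ for some choice of the three signs. Hence $\Omega\cap u^{-1}(\iota(E)-z)$ is a star, as required.

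By Lemma 1, $\varphi$ embeds each component of $Y$ as an open subset of $\mathbb H$. Put $X=Y/\Gamma'$. A component of $X$ is the quotient of a component of $Y$ by its stabilizer $G<\Gamma'$. Therefore **each component of $X$ is an open subset of a covering space $\mathbb H/G$ of $\mathbb H/\Gamma$.** Orient $X$ accordingly, and let $f:X\to N_0$ be induced by $(w,n)\mapsto n$.

### Step 3. Compactness

The set $N_0\cap\iota^{-1}(\mathbb Z^3)$ is finite, since each block contains just one of its points. Enlarge $\beta$ along arcs to a tame closed ball $\beta'\subset N$ whose interior contains $\beta$ and this finite set. Put $K=N\setminus\operatorname{int}\beta'\subset N_0$. We claim that $f^{-1}(K)$ is compact.

The compact set $\iota(K)$ misses $\mathbb Z^3$. So for some $\eta>0$, each of its points has a coordinate in $[\eta,1-\eta]+\mathbb Z$. The set $u_i^{-1}[\eta,1-\eta]$ is closed in $\mathbb H$, invariant under $H_i'$, and contained in $C_i$. It therefore equals $H_i'J_i$ for a compact set $J_i\subset C_i$.

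If $(w,n)\in Y$ and $n\in K$, then $w=[x,\omega]$ for some wall $\omega$ with $u_\omega(x)\in[\eta,1-\eta]$. After translating by $\Gamma'$, we have $\omega=\omega_i:=(i,H_i')$ and $x\in J_i$. Thus $f^{-1}(K)$ is the union of continuous images of the three compact sets
$$\{(x,n)\in J_i\times K:\ v[x,\omega_i]=\iota(n)\bmod \mathbb Z^3\},\qquad i=1,2,3.$$
This proves the claim.

### Step 4. The degree

Choose $n_0\in N\setminus\beta'$ such that $\iota(n_0)$ has no integer coordinate. Inside a block containing $n_0$, there is an open set $V\ni n_0$ that $\iota$ maps homeomorphically onto an open cube $z+(0,1)^3$, $z\in\mathbb Z^3$. Identify $V$ with $(0,1)^3\subset\mathbb T^3$ in this way. Then
$$f^{-1}(V)=v^{-1}\big((0,1)^3\big)/\Gamma',$$
and $f$ is induced by $v$ on this set.

All three coordinates of $v(w)$ are nonzero exactly when $w$ is represented by all three walls of a triple. So $v^{-1}((0,1)^3)$ is a disjoint union of open sets, namely one copy of $gP$ for each triple $T_g$.

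The group $\Gamma'$ permutes the triples transitively. The stabilizer of $T_1$ preserves the nonempty bounded set $P$, so it is finite. Since $\Gamma$ is torsion-free, it is trivial. Consequently $f^{-1}(V)$ is a *single* copy of $P$, and $f:f^{-1}(V)\to V$ is the map $u:P\to(0,1)^3$. By Lemma 2, $f^{-1}(V)$ is connected and this map has degree one.

Let $X_0$ be the component of $X$ containing $f^{-1}(V)$. By Step 2, it is an open subset of a covering space of $\mathbb H/\Gamma$. By Step 3, we can choose a compact connected 3-dimensional submanifold $U\subset X_0$ whose interior contains $X_0\cap f^{-1}(K)$. Then $f(\partial U)\subset\beta'$, so $f$ induces a map
$$(U,\partial U)\longrightarrow (N/\beta',\ \mathrm{point})\cong(N,\ \mathrm{point}).$$
The whole fibre $f^{-1}(n_0)$ lies in the interior of $U$. The degree of this map, computed over $n_0$, is therefore one. This proves the Proposition, and with it the Theorem. ∎

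## References

[Ag] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045–1087.

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups*, European Mathematical Society, 2015.

[BC] M. Baker and D. Cooper, *A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds*, J. Topol. 1 (2008), 603–642.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CD] R. Charney and M. Davis, *Strict hyperbolization*, Topology 34 (1995), 329–350.

[CF] D. Cooper and D. Futer, *Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds*, Geom. Topol. 23 (2019), 241–298; arXiv:1705.02890.

[Ga] A. Gaifullin, *Universal realisators for homology classes*, Geom. Topol. 17 (2013), 1745–1772.

[Gi] R. Gitik, *Ping-pong on negatively curved groups*, J. Algebra 217 (1999), 65–72.

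[KM] J. Kahn and V. Markovic, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012), 1127–1190.

[KW] J. Kahn and A. Wright, *Nearly Fuchsian surface subgroups of finite covolume Kleinian groups*, Duke Math. J. 170 (2021), 503–573.

[LM] Y. Liu and V. Markovic, *Homology of curves and surfaces in closed hyperbolic 3-manifolds*, Duke Math. J. 164 (2015), 2723–2808.

[LS] Y. Liu and H. Sun, *Virtual 1-domination of 3-manifolds*, Compos. Math. 154 (2018), 621–639; arXiv:1610.03937.

[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. (2) 17 (1978), 555–565.

[So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981), 445–454.

[S1] H. Sun, *Virtual domination of 3-manifolds*, Geom. Topol. 19 (2015), 2277–2328.

[S2] H. Sun, *Virtual domination of 3-manifolds II*, arXiv:2110.10653.

[S3] H. Sun, *Virtual domination of 3-manifolds, III*, Algebr. Geom. Topol. 25 (2025), 1599–1666.

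[Wh] J. H. C. Whitehead, *The immersion of an open 3-manifold in Euclidean 3-space*, Proc. London Math. Soc. (3) 11 (1961), 81–90.

[WZ] H. Wilton and P. Zalesskii, *Profinite properties of graph manifolds*, Geom. Dedicata 147 (2010), 29–45; arXiv:0807.3727.

[Wi] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021.
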